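# Hierarchical Clustering of Metric Data: Average-Linkage and Admissible Cost Functions

Claude

*Autonomous unpublished manuscript*

## Abstract

Cohen-Addad, Kanade, Mallmann-Trenn and Mathieu introduced admissible objective functions for hierarchical clustering, partly to explain why average-linkage works well. Their guarantee for average-linkage turned out to be matched by a random tree, and on metric inputs every tree is within a factor 2 of optimal for their objective.

We prove guarantees that do single out average-linkage. On every metric, it is a constant-factor approximation for the minimization form of their objective. It is also a constant-factor approximation for the admissible cost that weights a merge of clusters of sizes $a,b$ by $a^p+b^p-(a+b)^p$, whenever $0<p<\log_2(4/3)$. This range is exact among $0\le p<1$, and it grows to $0<p<1$ in bounded doubling dimension. At $p=0$, a minimum-evolution criterion from phylogenetics, the ratio is $\Theta(\log\log n)$. Single-linkage, complete-linkage and random trees have unbounded ratio for all of these costs.

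Finally, we compute in polynomial time one tree that is simultaneously a constant-factor approximation for all admissible cost functions satisfying a doubling condition. For the minimum-evolution criterion this improves the previous ratio of $O(\log^2 n)$ to $O(1)$.

## 1 Introduction

A hierarchical clustering arranges $n$ data points as the leaves of a binary tree. Average-linkage, also called UPGMA, builds such a tree by repeatedly merging the two clusters at the smallest average distance. It has been a standard method since the 1950s, and it is natural to ask what it optimizes.

Building on Dasgupta (2016), Cohen-Addad et al. (2017) call an objective *admissible* if its optimal trees on ultrametric data are exactly the ground-truth trees. For dissimilarities $d$ they maximize
$$\mathrm{val}(T)=\sum_{\{u,v\}}d(u,v)\,|T_{uv}|,$$
where $T_{uv}$ is the smallest cluster containing $u$ and $v$. They show that average-linkage is a constant-factor approximation. However, its exact ratio is $2/3$, which a random tree also achieves (Charikar et al., 2019). When $d$ is a metric, every tree achieves $1/2$ (Wang and Moseley, 2020). As Laber and Batista (2024) point out, these analyses do not separate average-linkage from a random hierarchy.

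#### Objectives That Tell Trees Apart

We keep the notion of admissibility but measure cost instead of value. The *complement cost*
$$Q(T)=\sum_{\{u,v\}}d(u,v)\,(n-|T_{uv}|)$$
has the same optimal trees as $\mathrm{val}$. It mostly reflects the top of the tree. The lower levels are reflected by the *power costs*
$$\mathrm{cost}_p(T)=\sum_{\text{merges }(A,B)}\bigl(|A|^p+|B|^p-|A\cup B|^p\bigr)\,D(A,B),\qquad 0\le p<1,$$
where $D(A,B)$ is the average distance between $A$ and $B$. In particular, $\mathrm{cost}_0$ is the sum of the merge heights. This is twice the normalized equidistant minimum evolution score of a binary tree (Moulton et al., 2017).

#### Algorithmic Results

Let $p^*=\log_2(4/3)\approx0.415$. We prove the following worst-case ratios on metric inputs. The constants for average-linkage depend on $p$.

| | $Q$ | $p=0$ | $0<p<p^*$ | $p^*\le p<1$ |
|---|---|---|---|---|
| Average-linkage | $O(1)$ | $\Theta(\log\log n)$ | $O(1)$ | unbounded |
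| Single-linkage, complete-linkage, random tree | unbounded | unbounded | unbounded | unbounded |
| Algorithm 1 | not analyzed | $O(1)$ | $O(1)$ | $O(1)$ |

### 1.1 Summary of Our Contributions

- **Guarantees for average-linkage.** The upper bounds in the first row hold simultaneously, under any tie-breaking rule (Theorems 4.1 and 4.4). In bounded doubling dimension the ratio is constant for every $0<p<1$ (Theorem 4.7).
- **One tree for all objectives.** A single polynomial-time computable tree approximates every regular admissible cost function (Theorem 5.1). The proof determines the optimum, up to constants, from nearest-neighbor distances alone.
- **Sharpness and separation.** Neither the threshold $p^*$ nor the bound $\log\log n$ can be improved (Theorem 6.1). The other heuristics fail on each cost in the table (Theorem 6.2).

All our results use the triangle inequality, and we have not optimized the constants, which are large. We do not improve the $O(\sqrt{\log n})$ ratio for Dasgupta's cost on arbitrary similarity graphs.

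### 1.2 Related Work

Moulton et al. (2017) observed that average-linkage is the greedy heuristic for $\mathrm{cost}_0$. They proved NP-hardness on metrics and an $\Omega(n)$ lower bound for average-linkage on general dissimilarities. They also gave an $O(\log^2n)$-approximation on metrics by a different algorithm. Roch (2022) studies further objectives based on tree length, and Tsukuba and Ando (2026) study the structure of admissible functions.

Closest in aim are Dasgupta and Laber (2024) and Laber and Batista (2024), who evaluate the flat $k$-clusterings produced by average-linkage. The former bound the cohesion of its clusters within a factor $k^{\log_2 3}$. The same logarithm appears in our threshold $p^*=2-\log_23$. The latter obtain an $O(\log n)$-approximation for a ratio of diameter to separation, which does distinguish average-linkage from a random hierarchy. We know of no earlier constant-factor guarantee for an admissible objective that makes this distinction.

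**On the techniques.** Writing an objective as a sum over triples is due to Moseley and Wang (2017). Lemma 4.2 is a Calderón–Zygmund stopping argument, and Lemma 4.6 is a form of region growing. Algorithm 1 combines the standard greedy procedure for clustering with a minimum cluster size (see Aggarwal et al., 2010) with the nesting method of Lin et al. (2010). Its guarantee is analogous to that of Goel and Post (2012) for buy-at-bulk network design. Points on a line with rapidly growing multiplicities also appear in lower bounds of Laber and Batista (2024).

## 2 Preliminaries

### 2.1 Notation

The input is a metric $d$ on a set $V$ of $n\ge2$ points. Distinct points may be at distance zero. Let $B(u,t)=\{v:d(u,v)\le t\}$. The *$r$-neighborhood* of a set $K$ is $\{v:d(v,K)\le r\}$. For nonempty sets let
$$D(A,B)=\frac1{|A||B|}\sum_{u\in A,\,v\in B}d(u,v),\qquad \sigma(A)=D(A,A).$$
By averaging, $D$ satisfies the triangle inequality.

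A *cluster tree* is a rooted binary tree with leaf set $V$. We identify a node with its set of leaves and call it a cluster. An internal node with children $A,B$ is a *merge* of *height* $D(A,B)$. Heights need not increase toward the root.

### 2.2 Admissible Cost Functions

For $g:\mathbb N\times\mathbb N\to[0,\infty)$ put $\omega(a,b)=ab\,g(a,b)$ and
$$\mathrm{cost}_g(T)=\sum_{\text{merges }(A,B)}\omega(|A|,|B|)\,D(A,B).$$
Let $\mathrm{OPT}_g$ be the minimum over all cluster trees.

**Definition 2.1.** The function $g$ is *admissible* if it is symmetric, it is nonincreasing in each argument, and for each $m$ all trees on $m$ points at unit distances have the same cost $\kappa(m)$. It is *$\beta$-regular*, for $\beta\ge1$, if $g(s,s)\le\beta g(2s,2s)$ for all $s$.

With strict monotonicity, admissibility is the characterization of Cohen-Addad et al. (2017) with the sign reversed. It implies $\kappa(1)=0$ and $\omega(a,b)=\kappa(a+b)-\kappa(a)-\kappa(b)$. If $\omega$ is nondecreasing, then $g$ is 4-regular.

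The power costs have $\kappa(m)=m-m^p$ and are 4-regular. Their $g$ is strictly decreasing, since it equals $1/(ab)$ for $p=0$ and $p(1-p)\int_0^1\!\int_0^1(xa+yb)^{p-2}dx\,dy$ for $p>0$.

### 2.3 Average-Linkage

Average-linkage starts from singletons and always merges a pair of clusters minimizing $D$. Since $D(A\cup B,C)$ is a convex combination of $D(A,C)$ and $D(B,C)$, its heights never decrease. Let $P_t$ be its partition after all merges of height at most $t$. The following is immediate.

**Fact 2.2.** *Distinct $A,B\in P_t$ satisfy $D(A,B)>t$. All merges inside a cluster $C\in P_t$ have height at most $t$, and hence $\sigma(C)\le t$.*

## 3 Quantifying the Optimal Cost

Fix an admissible $g$. Put $F(m)=\kappa(m)/m$ and $G(s)=g(s,s)$. For $k\le n/2$ put $\Phi(k)=F(2n)-F(2k)$, and define
$$L_g=\sum_{u\in V}\int_{\{t\ge0\,:\,|B(u,t)|\le n/2\}}\Phi(|B(u,t)|)\,dt .$$

**Theorem 3.1.** *For every admissible $g$, $\mathrm{OPT}_g\ge L_g/14$.*

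We first record the properties of $F$ that we need.

**Lemma 3.2.** *The function $F$ is nondecreasing, and $F(2s)-F(s)=sG(s)/2$. Moreover,*
$$\omega(a,b)\ge a\bigl(F(a+b)-F(a)\bigr)\quad\text{for all }a,b,$$
$$\omega(a,b)\le4a\bigl(F(a+b)-F(a)\bigr)\quad\text{for }a\le b.$$

*Proof.* The identity restates $\kappa(2s)=2\kappa(s)+s^2G(s)$. For monotonicity, telescoping gives
$$\sum_{b=1}^N b\,g(m,b)=\frac1m\sum_{i=1}^m\kappa(N+i)-NF(m)-\frac1m\sum_{i=1}^m\kappa(i).$$
The left side is nonincreasing in $m$. The first term on the right is nondecreasing in $m$, because $\kappa$ is nondecreasing. So $N(F(m+1)-F(m))$ is bounded below independently of $N$, and hence $F(m+1)\ge F(m)$.

The first inequality now follows from
$$\omega(a,b)=a\bigl(F(a+b)-F(a)\bigr)+b\bigl(F(a+b)-F(b)\bigr).$$
For the second, let $N=\lfloor b/a\rfloor$, so that $b/2\le Na\le b$. Then
$$(N+1)a\bigl(F((N+1)a)-F(a)\bigr)=\sum_{j=1}^N\omega(a,ja)\ge a^2g(a,b)\frac{N(N+1)}2 .$$
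Hence $F(a+b)-F(a)\ge Na\,g(a,b)/2\ge b\,g(a,b)/4$. ∎

*Proof of Theorem 3.1.* Fix a tree $T$. Let $g_T(u,v)=g(|A|,|B|)$, where $(A,B)$ is the merge that joins $u$ and $v$. Then
$$\mathrm{cost}_g(T)=\frac12\sum_u\int_0^\infty w(u,t)\,dt,\qquad w(u,t)=\sum_{v\notin B(u,t)}g_T(u,v).$$
Fix $u,t$ with $k=|B(u,t)|\le n/2$. It suffices to show that $7w(u,t)\ge\Phi(k)$.

Let $s_1=2k$ and $N_0=\emptyset$. As long as $s_i\le n$, let $N_i$ be the lowest ancestor of $u$ with at least $s_i$ points, and set $m_i=|N_i|$ and $s_{i+1}=2m_i$.

At least $m_i/4$ points of $N_i\setminus N_{i-1}$ lie outside $B(u,t)$. For $i=1$ this holds because $k\le m_1/2$. For $i>1$ it holds because $m_{i-1}\le m_i/2$ and $k\le m_i/4$. By the choice of $N_i$, each such point $v$ has $g_T(u,v)\ge g(s_i,m_i)$.

Lemma 3.2 and $G(m_i)\le g(s_i,m_i)$ give
$$F(s_{i+1})-F(s_i)=F(m_i)-F(s_i)+\tfrac12m_iG(m_i)\le\tfrac32\,m_i\,g(s_i,m_i).$$
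Summing over $i$ yields $F(n)-F(2k)\le6w(u,t)$. Also $w(u,t)\ge(n/2)G(n)=F(2n)-F(n)$. Adding the two bounds completes the proof. ∎

For the power costs, and $U\subseteq V$, define
$$\ell_U(r)=\sum_{u\in U:\ |B(u,r)|\le n/2}|B(u,r)|^{p-1}.$$
Here $\Phi(k)=2^{p-1}(k^{p-1}-n^{p-1})=\Theta_p(k^{p-1})$ for $k\le n/2$. Therefore
$$\int_0^\infty\ell_V(r)\,dr=\Theta_p(L_g)=O_p(\mathrm{OPT}_p).\tag{1}$$

## 4 Metric Inputs: Guarantees for Average-Linkage

Throughout this section, $T$ is a tree output by average-linkage.

### 4.1 The Complement Cost

In any tree, $Q$ is the sum over all triples of points of the distance between the two that are joined lowest. So the optimal value of $Q$ is at least
$$S=\sum_{\{u,v,w\}}\min\{d(u,v),d(v,w),d(u,w)\}.$$

**Theorem 4.1.** *On every metric, $Q(T)=O(S)$. In particular, average-linkage is a constant-factor approximation for $Q$.*

The proof rests on the fact that a small fraction of outliers has little effect on an average-linkage cluster.

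**Lemma 4.2.** *Let $Z\subseteq V$ and $C\in P_t$. If a fraction $\eta\le1/2$ of $C$ lies outside $Z$, then the average of $d(v,Z)$ over $v\in C$ is at most $4\eta t$.*

*Proof.* Consider the maximal clusters $N\subseteq C$ of $T$ that have more than half of their points outside $Z$. They are disjoint proper subsets of $C$, they cover $C\setminus Z$, and their total size is at most $2\eta|C|$.

By maximality, the sibling $N'$ of such an $N$ has at least half of its points in $Z$. So the average of $d(v,Z)$ over $N$ is at most $D(N,N'\cap Z)\le2D(N,N')\le2t$. Summing over $N$ gives the claim. ∎

Let $m_k(r)$ be the least number of points left uncovered by $k$ sets of diameter at most $r$.

**Lemma 4.3.** *Let $r>0$.*

1. *If $t\ge5r$, some cluster of $P_t$ contains all but at most $10m_1(r)$ points.*
2. *If $t\ge300r$, some one or two clusters of $P_t$ contain all but at most $20m_2(r)$ points.*

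*Proof.* Let $Z$ have diameter at most $t/5$. Suppose two clusters $A,B\in P_t$ each have at least $9/10$ of their points in $Z$. Lemma 4.2 gives $D(A,B)\le0.4t+0.2t+0.4t=t$, contradicting Fact 2.2. So at most one cluster has this property. The clusters without it have total size at most $10|V\setminus Z|$. This proves part 1.

For part 2, it suffices to consider one threshold $t\le300r$, since the partitions only get coarser. Let nonempty sets $Z_1,Z_2$ attain $m_2(r)$. If $d(Z_1,Z_2)\le58r$, their union has diameter at most $60r$, and the preceding argument applies with $t=300r$.

Otherwise take $t=5r$. Consider a cluster $C\in P_t$ with fractions $\alpha_1,\alpha_2$ of its points in $Z_1,Z_2$, where $\alpha_1+\alpha_2\ge0.95$. If both fractions exceeded $0.05$, then
$$\sigma(C)\ge2\cdot0.05\cdot0.9\cdot58r>t,$$
contradicting Fact 2.2. So one of them is at least $0.9$. By the first paragraph there are at most two such clusters. The remaining clusters have total size at most $20m_2(r)$. ∎

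*Proof of Theorem 4.1.* Let $e(t)$ count the triples that meet three different clusters of $P_t$. Let $\tau(t)$ count the triples whose three distances all exceed $t$, so that $S=\int_0^\infty\tau(t)\,dt$.

A merge $(A,B)$ contributes its height to $Q(T)$ once for each triple with one point in each of $A$, $B$ and $V\setminus(A\cup B)$. Since heights never decrease, $Q(T)=\int_0^\infty e(t)\,dt$.

A triple counted by $e(300r)$ has a point outside the clusters of Lemma 4.3(2). One of its other two points lies outside the cluster of Lemma 4.3(1). Thus $e(300r)\le200\,n\,m_1(r)m_2(r)$.

Now choose any $u$, then $v\notin B(u,r/2)$, then $w\notin B(u,r/2)\cup B(v,r/2)$. Counting these choices gives $6\tau(r/2)\ge n\,m_1(r)m_2(r)$. Hence $e(600t)\le1200\,\tau(t)$ for all $t>0$, and integrating proves the theorem. ∎

### 4.2 The Power Costs

**Theorem 4.4.** *On every metric, $\mathrm{cost}_p(T)=O_p(\mathrm{OPT}_p)$ for $0<p<\log_2(4/3)$, and $\mathrm{cost}_0(T)=O(\log\log n)\cdot\mathrm{OPT}_0$.*

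Given a parameter $\mu$, call $C\in P_t$ *tight* if $\sigma(C)\le\mu t$. The first lemma says that the tight clusters pay for the whole tree. The second charges isolated sets to the lower bound (1).

**Lemma 4.5.** *Let $0\le p<1$ and $1/(2^{2-p}-1)<\mu<1$. Let $H$ be the height of the root of $T$. There is a constant $c=c(p,\mu)$ such that*
$$\mathrm{cost}_p(T)\le c\int_0^H\Bigl(\sum_{C\in P_t\text{ tight}}|C|^p-n^p\Bigr)dt .$$

**Lemma 4.6.** *Let $0\le p<1$. There is a measure $\nu$ on $(0,1]$, depending only on $p$ and $n$, with the following property. If $K\ne\emptyset$, $R>0$, and the $R$-neighborhood $U$ of $K$ has at most $n/2$ points, then*
$$|K|^p\le\int\ell_U(\theta R)\,d\nu(\theta).$$
*The quantity $I=\int\theta^{-1}d\nu(\theta)$ equals $4^{1/p}$ for $p>0$ and $2e\ln(2+\ln n)$ for $p=0$.*

Write $\bar\ell(R)=\int\ell_V(\theta R)\,d\nu(\theta)$. By (1),
$$\int_0^\infty\bar\ell(R)\,dR=I\int_0^\infty\ell_V(r)\,dr=O_p(I\cdot\mathrm{OPT}_p).\tag{2}$$
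We derive the theorem first and prove the lemmas afterwards.

*Proof of Theorem 4.4.* The assumption $p<\log_2(4/3)$ says exactly that $1/(2^{2-p}-1)<1/2$. So Lemma 4.5 applies with $\mu=1/2-2\varepsilon$ for some $\varepsilon=\varepsilon(p)>0$.

Fix $t>0$. Define the *core* of a tight cluster $C$ to be $\{u\in C:D(\{u\},C)\le(1/2-\varepsilon)t\}$. By Markov's inequality it has at least $2\varepsilon|C|$ points. If $u,v$ lie in the cores of distinct tight clusters $A,B$, then
$$d(u,v)\ge D(A,B)-D(\{u\},A)-D(\{v\},B)>2\varepsilon t .$$
So the $\varepsilon t$-neighborhoods of the cores are disjoint, and at most one of them has more than $n/2$ points. The corresponding cluster contributes at most $n^p$. Applying Lemma 4.6 to all the other cores gives
$$\sum_{C\in P_t\text{ tight}}|C|^p-n^p\le(2\varepsilon)^{-p}\,\bar\ell(\varepsilon t).$$
Lemma 4.5 and (2) now give the theorem. ∎

*Proof of Lemma 4.5.* Put $q=2^{1-p}-1$ and $\delta=\mu-(1-\mu)/(2q)$. The assumption on $\mu$ gives $\delta>0$.

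We use the following inequality. For $x,y>0$ with $x+y=1$,
$$x^p+y^p-1\ge4q\,xy.\tag{3}$$
Indeed, the left side divided by $xy$ equals $\psi(x)+\psi(y)$, where
$$\psi(x)=\frac{x^{p-1}-1}{1-x}=(1-p)\int_0^1\bigl(x+\theta(1-x)\bigr)^{p-2}d\theta .$$
This function is convex, so $\psi(x)+\psi(y)\ge2\psi(1/2)=4q$.

Let $t$ increase from $0$ to $H$, and perform each merge when $t$ reaches its height. Consider the potential
$$\Pi=\sum_{\text{current clusters }C}|C|^pM_C,\qquad M_C=\max\{\sigma(C),\mu t\}.$$
It starts at $0$ and ends at no less than $\mu Hn^p$. Between merges it grows at rate $\mu\sum_{C\text{ tight}}|C|^p$. The lemma therefore follows, with $c=\mu/\delta$, if each merge lowers $\Pi$ by at least $\delta$ times its cost.

Consider a merge $(A,B)$ of height $t$. Put $m=|A\cup B|$, $x=|A|/m$, $y=|B|/m$ and $w=x^p+y^p-1$. The merge costs $m^pwt$. Since $M_A,M_B\ge\mu t$,
$$x^pM_A+y^pM_B-\mu t\ge\mu wt\ge\delta wt .$$
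Also $\sigma(A\cup B)\le x^2M_A+y^2M_B+2xyt$. Using $x^p\ge x^2$, $y^p\ge y^2$ and then (3),
$$\begin{aligned}x^pM_A+y^pM_B-\sigma(A\cup B)&\ge\mu t\,(x^p+y^p-x^2-y^2)-2xyt\\&=\bigl(\mu w-2xy(1-\mu)\bigr)t\ \ge\ \delta wt .\end{aligned}$$
Together these give $x^pM_A+y^pM_B-M_{A\cup B}\ge\delta wt$. Multiplying by $m^p$ gives the required decrease. ∎

*Proof of Lemma 4.6.* Every ball used below lies inside $U$, so it has at most $n/2$ points and is counted by $\ell_U$.

Suppose $p>0$, and put $\Lambda=4^{1/p}$. For $j\ge0$ let $U_j$ be the $(1-2^{-j})R$-neighborhood of $K$. Take the first $j$ with $|U_{j+1}|\le\Lambda|U_j|$. Then $|U_j|^p\ge4^j|K|^p$. Each $u\in U_j$ has $B(u,2^{-j-1}R)\subseteq U_{j+1}$, so
$$\ell_U(2^{-j-1}R)\ge|U_j|\,(\Lambda|U_j|)^{p-1}\ge4^{j+1}|K|^p/\Lambda .$$
Let $\nu$ put mass $\Lambda4^{-i}$ at $2^{-i}$ for each $i\ge1$.

Suppose $p=0$. Put $\lambda=2+\ln n$ and $h=R/\lambda$. Let $v(y)$ be the size of the $y$-neighborhood of $K$. We have $|B(u,r)|\le v(d(u,K)+r)$. Substituting $y=d(u,K)+r$ and summing over $u$ gives
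$$\int_h^R\ell_U(r)\,dr\ge\int_h^R\frac{v(y-h)}{v(y)}\,dy .$$
By telescoping, $\int_h^R\ln\frac{v(y)}{v(y-h)}\,dy\le h\ln n\le R-h$. Jensen's inequality then bounds the right side below by $(R-h)/e\ge R/(2e)$. Let $\nu$ have density $2e$ on $[1/\lambda,1]$. ∎

### 4.3 Inputs of Bounded Dimension

A metric has *doubling dimension* at most $\Delta$ if every ball is covered by $2^\Delta$ balls of half its radius.

**Theorem 4.7.** *On metrics of doubling dimension at most $\Delta$, $\mathrm{cost}_p(T)=O_{p,\Delta}(\mathrm{OPT}_p)$ for every $0<p<1$.*

*Proof.* Apply Lemma 4.5 with $\mu=1-\varepsilon$ for a suitable $\varepsilon=\varepsilon(p)>0$, and fix $t>0$. For each tight cluster $C$ choose $z_C\in C$ with $D(\{z_C\},C)\le t$. In this proof the core of $C$ is $C\cap B(z_C,2t)$. It contains at least half of $C$.

We claim that for every $z\in V$, at most $M=M(\varepsilon,\Delta)$ tight clusters have $z_C\in B(z,6t)$. Put $W=280/\varepsilon$, and let $Y$ be an $(\varepsilon t/10)$-net of $B(z,Wt)$. Its size is bounded in terms of $\varepsilon$ and $\Delta$.

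Such a cluster $C$ has at most a $7/W$ fraction of its points outside $B(z,Wt)$. By Lemma 4.2, moving each point of $C$ to its nearest point of $Y$ costs at most $\varepsilon t/5$ on average. This produces a probability distribution $\pi_C$ on $Y$.

Suppose $\pi_A$ and $\pi_B$ were within total variation distance $\varepsilon/(10W)$ for two such clusters. Then the uniform distributions on $A$ and $B$ could be coupled at expected distance at most $3\varepsilon t/5$. This would give $D(A,B)\le\sigma(A)+3\varepsilon t/5\le t$, contradicting Fact 2.2. Only boundedly many distributions on $Y$ can be pairwise that far apart, which proves the claim.

Greedily color the tight clusters with $M$ colors so that centers of the same color are more than $6t$ apart. Within one color, the $t$-neighborhoods of the cores are disjoint. So at most $M$ of these neighborhoods have more than $n/2$ points. Call their clusters *exceptional*. By Lemma 4.6, the other tight clusters satisfy $\sum|C|^p\le2M\bar\ell(t)$.

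For the exceptional clusters there are two cases.

- Every ball of radius $t/20$ has at most $n/2$ points. Then $\ell_V(t/20)\ge n^p$, so they contribute at most $M\ell_V(t/20)$.
- Some ball $B(z,t/20)$ has more than $n/2$ points. Put $K=V\setminus B(z,t/10)$. By Lemma 4.3(1), all clusters but one have at most $10|K|$ points. The $(t/20)$-neighborhood of $K$ avoids $B(z,t/20)$, so $|K|^p\le\bar\ell(t/20)$ by Lemma 4.6. They therefore contribute at most $n^p+10M\bar\ell(t/20)$.

Lemma 4.5, (1) and (2) complete the proof. ∎

## 5 One Tree for All Regular Admissible Cost Functions

Let $r_k(u)$ be the least $r$ with $|B(u,r)|\ge k$, and let $R_k=\sum_ur_k(u)$. Then $R_1=0$, and
$$L_g=\sum_{1\le k\le n/2}(R_{k+1}-R_k)\,\Phi(k).\tag{4}$$

We use a subroutine $\mathrm{Gather}(d,k)$. It scans the points in increasing order of $r_k$, and selects $u$ if $d(u,z)>2r_k(u)$ for every previously selected $z$. It returns the map $\gamma$ sending each point to its nearest selected point, with ties broken by a fixed order.

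By construction $d(u,\gamma(u))\le2r_k(u)$, and points at distance zero have the same image. Any two selected points $z,z'$ are more than $2\max\{r_k(z),r_k(z')\}$ apart. So all of $B(z,r_k(z))$ is mapped to $z$, and every nonempty fiber of $\gamma$ has at least $k$ points.

> **Algorithm 1: Nested Gathering**
>
> Start with singleton clusters, centers $c_0(u)=u$, and $k_0=1$. For $j=1,2,\dots$:
>
> 1. Put $\rho_j=R_{k_{j-1}+1}$. Let $k_j$ be the largest $k\le n$ with $R_k\le14\rho_j$.
> 2. If $k_j\le n/2$, put $d'(u,v)=d(c_{j-1}(u),c_{j-1}(v))$ and $\gamma=\mathrm{Gather}(d',\lceil k_j/2\rceil)$. The *groups* are the nonempty fibers of $\gamma$, and $c_j=c_{j-1}\circ\gamma$.
> 3. If $k_j>n/2$, the only group is $V$, and $c_j=\mathrm{Gather}(d,k_j)$, which is a constant map.
> 4. In each group, repeatedly merge the two smallest clusters until one remains.
> 5. If $k_j>n/2$, return the tree.

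The numbers $R_k$ always refer to $d$. Each $c_j$ is constant on the groups of round $j$, so each group of the next round is a union of current clusters. The $k_j$ increase strictly, so the algorithm runs in polynomial time. It does not depend on $g$.

**Theorem 5.1.** *The tree $T$ returned by Algorithm 1 satisfies*
$$\mathrm{cost}_g(T)=O(\beta^2L_g)=O(\beta^2\,\mathrm{OPT}_g)$$
*for every $\beta$-regular admissible $g$, with absolute implied constants.*

We first bound the total distance to the centers.

**Lemma 5.2.** *The quantity $X_j=\sum_ud(u,c_j(u))$ is at most $336\rho_j$.*

*Proof.* In the last round, $X_j\le2R_{k_j}\le28\rho_j$. For an earlier round, let $z=\mathrm{Gather}(d,k_j)$ and $x(u)=d(c_{j-1}(u),z(u))$. Then $\sum_ux(u)\le X_{j-1}+2R_{k_j}$.

In each fiber of $z$, at least half of the points $v$ have $x(v)\le2\bar x$, where $\bar x$ is the mean of $x$ over the fiber. So each $u$ in the fiber has at least $\lceil k_j/2\rceil$ points within $d'$-distance $x(u)+2\bar x$. It follows that $\sum_ud'(u,\gamma(u))\le6\sum_ux(u)$, and therefore
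$$X_j\le7X_{j-1}+12R_{k_j}\le7X_{j-1}+168\rho_j .$$
Put $\rho_0=0$. The choice of $k_{j-1}$ gives $\rho_{j-1}\le\rho_j/14$. Since $X_0=0$, the claim follows by induction. ∎

*Proof of Theorem 5.1.* Fix a round $j$, and put $k=k_{j-1}\le n/2$ and $k'=\lceil k/2\rceil$. Every cluster entering the round has at least $k'$ points.

By the triangle inequality through the center of the group, a merge $(A,B)$ with sizes $a,b$ costs at most
$$\frac{\omega(a,b)}a\sum_{u\in A}d(u,c_j(u))+\frac{\omega(a,b)}b\sum_{u\in B}d(u,c_j(u)).$$
By Lemma 3.2, both coefficients are at most $4\bigl(F(a+b)-F(\min\{a,b\})\bigr)$.

Let $m_0<m_1<\cdots$ be the successive sizes of the cluster containing $u$ during the round. We always merge the two smallest clusters of a group. So for $i\ge2$, both sides of the merge that produces size $m_i$ have at least $m_{i-2}$ points. The total coefficient of $d(u,c_j(u))$ is therefore at most
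$$4\bigl(F(m_1)-F(k')\bigr)+4\sum_{i\ge2}\bigl(F(m_i)-F(m_{i-2})\bigr)\le8\bigl(F(n)-F(k')\bigr).$$

Since $k'\le k$ and $4k'\ge2k$, regularity gives
$$F(2k)-F(k')\le F(4k')-F(k')\le\tfrac32k'G(k')\le\tfrac32\beta^2kG(2k).$$
Here $kG(2k)=F(4k)-F(2k)\le\Phi(k)$. Hence $F(n)-F(k')\le3\beta^2\Phi(k)$, and Lemma 5.2 yields
$$\mathrm{cost}_g(T)=O(\beta^2)\sum_j\rho_j\,\Phi(k_{j-1}).$$

Finally put $k_{-1}=0$. Since $\Phi$ is nonincreasing, the terms of (4) with $k_{j-2}<k\le k_{j-1}$ sum to at least
$$(\rho_j-\rho_{j-1})\Phi(k_{j-1})\ge\tfrac{13}{14}\rho_j\Phi(k_{j-1}).$$
Thus $\mathrm{cost}_g(T)=O(\beta^2L_g)$, and Theorem 3.1 completes the proof. ∎

## 6 Worst-Case Inputs for the Linkage Heuristics

Single-linkage and complete-linkage replace the average distance between clusters by the minimum and the maximum distance, respectively. In the examples on the line, ties are broken from left to right. By Theorems 4.1 and 5.1, the optimal costs are $O(S)$ for $Q$ and $O(\int_0^\infty\ell_V)$ for $\mathrm{cost}_p$.

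**Theorem 6.1.** *On metric inputs, average-linkage has ratio $\Omega(\log\log n)$ for $\mathrm{cost}_0$, and unbounded ratio for $\mathrm{cost}_p$ whenever $\log_2(4/3)\le p<1$.*

*Proof.* **The case $p=0$.** Put $N=2^J$, and place $2^i$ points at position $i$ on the line for $i=1,\dots,N$. Then $J=\Theta(\log\log n)$. Merging coincident points and then adding the positions from left to right costs at most $2N$.

For sets occupying disjoint intervals, $D$ is the difference of their means. So adjacent blocks of $2^j$ positions are at average distance exactly $2^j$. Average-linkage therefore builds the balanced tree on the positions, at cost $JN/2$.

**The case $p\ge\log_2(4/3)$.** Fix $J$, and define
$$\sigma_0=0,\qquad h_j=2\sigma_{j-1}+1,\qquad\sigma_j=(\sigma_{j-1}+h_j)/2 .$$
Then $h_1=1$ and $h_{j+1}=\frac32h_j+\frac12$. Put $H=2h_J+2$, and choose an integer $s\ge H^{1/(1-p)}$.

Bipartite graphs with any two prescribed degrees, each at least 2, and arbitrarily large girth exist (Füredi et al., 1995). Take one of girth greater than $2H+2$, whose left vertices (*blocks*) have degree $2^J$ and whose right vertices (*sites*) have degree $s$. The points of $V$ are its edges.

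Arrange the points of each block as the leaves of a complete binary tree. Join two of them by a link of length $h_j$ if their smallest common subtree has $2^j$ leaves. Join any two points of a common site by a link of length 2. Let $d$ be the shortest-path distance truncated at $H$.

Any two link paths of length below $H$ together use at most $2H+2$ edges of the bipartite graph, and these edges form a forest. This has two consequences.

First, such a path can leave a block and return only through the same point. So inside a block, $d$ equals the link length.

Second, all such paths between two given blocks leave the first through a common point $x$, then use a site link, and enter the second through a common point $x'$. Hence
$$d(u,u')\ge d(u,x)+2+d(x',u')\tag{5}$$
for all $u$ in the first block and $u'$ in the second. The right side never exceeds $H$, so truncation does not affect (5). If there is no such path, (5) holds for any $x,x'$ in the two blocks.

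Suppose the current clusters are the subtrees with $2^{j-1}$ leaves. Siblings are at distance $h_j$, and other pairs in the same block are farther apart. Every point of a block has average distance at least $\sigma_{j-1}$ to each current cluster of that block. By (5), clusters in different blocks are at average distance at least $2\sigma_{j-1}+2>h_j$. So average-linkage next merges all sibling pairs.

By induction it builds all the block trees. Its cost is therefore at least
$$\sum_{j=1}^J\frac n{2^j}\,h_j\,2^{(j-1)p}(2-2^p)=\Omega_p(nJ),\tag{6}$$
because $h_j\ge(3/2)^{j-1}$ and $\frac32\cdot2^{p-1}\ge1$.

On the other hand, every ball of radius 2 has at least $s$ points, and the diameter is at most $H$. So $\int_0^\infty\ell_V\le2n+Hns^{p-1}\le3n$, and the ratio is $\Omega_p(J)$. ∎

By a *random tree* we mean one whose distribution is invariant under relabeling the leaves.

**Theorem 6.2.** *On metric inputs, single-linkage, complete-linkage and random trees have unbounded ratio for $Q$ and for every $\mathrm{cost}_p$ with $0\le p<1$.*

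*Proof.* **Random trees.** Place $n/2$ points at each of two locations at distance 1. The optimal value of $Q$ is zero, while its expectation for a random tree is positive. Also $\mathrm{OPT}_p\le n^p$. The expected power cost is $\kappa(n)$ times the mean distance between distinct points, which is at least $(n-n^p)/2$.

**Single-linkage.** On the points $1,\dots,n$ of the line, it adds one point at a time and has $\mathrm{cost}_p=\Omega_p(n^2)$. Here $\int_0^\infty\ell_V\le n\sum_{k\le n}k^{p-1}=o(n^2)$.

For $Q$, place $m^2$ points at each of $-2$ and $0$, and one point at each of $1,\dots,m$. The root separates the points at $-2$ from the rest, so $Q\ge m^6/2$. Triples with at most one positive point contribute at most $2m^5$ to $S$. The other triples contribute $O(m^5)$.

**Complete-linkage.** For $\mathrm{cost}_p$, use the second construction of Theorem 6.1 with $h_0=0$ and $h_j=2h_{j-1}+1$. By (5), subtrees with $2^{j-1}$ leaves in different blocks have maximum distance at least $2h_{j-1}+2>h_j$. So complete-linkage builds the block trees. Since $h_j\ge2^{j-1}$, the bound (6) now holds for every $p\ge0$.

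For $Q$, place $M=J2^J$ points at each of $\pm1$, and one point at each of $\pm2^i$ for $1\le i\le J$. The cluster occupying $[1,2^{i-1}]$ is at maximum distance $2^i-1$ from the point $2^i$, and symmetrically on the negative side. All other pairs of current clusters are at maximum distance at least $2^i$.

So the root separates the two signs, and $Q\ge M^2(2^J-1)$. Triples with at most one point outside $\pm1$ contribute $O(M^2J)$ to $S$. The other triples contribute $O(MJ^22^J)=O(M^2J)$. The ratio is therefore $\Omega(2^J/J)$. ∎
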